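\documentclass[a4paper,10pt]{article}

\usepackage[round,authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rec}{rec}

\title{Everettian locality made separable: The price of a local state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Everettian quantum mechanics violates Bell's inequalities without action-at-a-distance, but its states are non-separable. Deutsch and Hayden showed how to restore separability, at a cost of $\frac34\,4^n$ real parameters for each qubit in a network of $n$. I show that fewer than $5\cdot 2^n$ suffice, however long the network runs, and that $\frac34\,2^n$ are necessary. The construction works in the Schr\"odinger picture and applies to any dynamically local theory on finitely many sites, reversible or not. The larger cost of the Deutsch--Hayden description is traced to a further property it has, path independence: its state depends only on the net transformation performed. Every continuous separable model with that property needs $(1-o(1))\,4^n$ parameters in all, so that among such models the Deutsch--Hayden description is asymptotically optimal. For quantum channels there is no such model, which answers a question of Raymond-Robichaud.
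\end{abstract}

\section{Introduction}

In `La nouvelle cuisine', \citet{bell1990} warned that his mathematical rendering of local causality might not capture the idea behind it. \citet{bt} have argued that the Everett interpretation bears the warning out. It violates factorizability, and yet nothing done in one region alters the state of a distant one. They credit this to two features of the theory acting together. Measurements do not have unique outcomes; and states are \textit{non-separable}, the state of a composite system not being fixed by the states of its parts.

It has been known since the work of \citet{dh} that the second feature can be removed by enriching the description of the parts. The enrichment is very large, however. The wavefunction of $n$ qubits has $2\cdot2^n-2$ real parameters, whereas the Deutsch--Hayden state of just one of them has $\frac34\,4^n$ \citep{bedard2021}. To my knowledge no smaller separable description has been given. Anyone content with non-separability can therefore say that the alternative requires almost all of the world's degrees of freedom to be unobservable.

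My aim is to determine what the alternative really requires. The main result (Theorems~\ref{upper} and~\ref{lower}) is that the least number of real parameters per qubit, in a continuous model that is both separable and free of action-at-a-distance, satisfies
\begin{equation}\label{main}
\tfrac34\cdot 2^n\ \le\ \text{parameters per qubit}\ <\ 5\cdot 2^n .
\end{equation}
The upper bound comes from an explicit model in which each qubit carries one wavefunction and a digest of the recent past. The absence of action-at-a-distance which Brown and Timpson defend can thus be strengthened to full separability at about the square root of the known cost, and this is optimal to within a factor of seven.

One then wants to know what the extra parameters of Deutsch and Hayden are for. They make the state independent of the way in which the net unitary transformation was brought about. I shall show that this demand forces almost the whole of their total cost (Theorem~\ref{rigid}), and that for irreversible dynamics it cannot be met at any cost (Theorem~\ref{irrev}).

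All of this concerns finite networks of systems undergoing discrete interactions, which is the setting of Deutsch and Hayden. I make no claim about continuum field theory. I begin with a little history.

\section{The legacy of Deutsch and Hayden}\label{legacy}

Let $n$ qubits start in $\ket{0\cdots0}$ and undergo a net unitary $U$. Deutsch and Hayden assign to qubit $q$ its \textit{descriptor}, which amounts to the map $a\mapsto U^\dagger aU$ on the observables $a$ of that qubit. Gates elsewhere leave this map alone. Since it respects products, the descriptors of several qubits fix the corresponding map on their joint observables, and with it both their joint statistics and their response to a joint gate. Two unitaries give $q$ the same descriptor just when they differ by a final unitary on the other qubits. So one descriptor has $4^n-4^{n-1}=\frac34\,4^n$ parameters, and all $n$ together, which fix $U$ up to phase, have $4^n-1$.

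\citet{wt} objected that this description has a large gauge freedom, and that identifying all empirically equivalent states leads back to the non-separable theory. That leaves open whether \textit{much} of the freedom might be removed while separability is kept. \citet{rr2017,rr2021} later axiomatised local realism and proved that no-signalling theories with invertible dynamics, subject to a mild further postulate, have local-realistic models. He asked whether invertibility could be dropped. \citet{bedard2021} showed that in the quantum case these models are equivalent to the descriptors, computed their dimension, and argued that some exponential cost is to be expected of any local and complete description.\footnote{Sharing out the parameters of the wavefunction suggests $(2^{n+1}-2)/n$ for at least one qubit. For recent discussion see \citet{kuypers} and \citet{marchildon}. I have had access only to an excerpt of the latter, and my claims of novelty are subject to that qualification.}

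A second line of work, which goes back to the `parallel lives' idea \citep[see][]{brr}, stays with the Schr\"odinger picture. \citet{waegell2023} attaches to each event the wavefunction obtained by evolving through its causal past alone. The difficulty comes when two systems meet, since their two wavefunctions do not determine the one they should share afterwards. Waegell's systems therefore carry a list of all the interactions in their past, and this grows without limit. He has recently recommended replacing the lists by descriptors, as the more compact option \citep{waegell2026}.

The same difficulty has been studied in computer science, though I have not seen the connection drawn. A theorem of \citet{zielonka} says, in our vocabulary, that a finite automaton whose distant operations commute has a finite separable model. \citet{ggmw} gave an efficient construction, which divides the causal past into `zones' and has each of $n$ processes store of the order of $n^2$ global states. I shall borrow the zones from them, and the wavefunction of the causal past from Waegell. The new step is to notice that when two parties meet, \textit{the news brought by one of them concerns at most half of the sites}. An operation on $n/2$ qubits has fewer parameters than a wavefunction of $n$. This will allow us to keep a single global state, and so to reach the optimal order in (\ref{main}).

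\section{Dynamical locality and separability}\label{defs}

Let there be $n\ge2$ \textit{sites}; a \textit{region} is a non-empty set of sites. A \textit{theory} specifies a set of global states $\sigma$, with an initial state $\sigma_0$. For each region $A$ it specifies a set $O_A$ of maps on global states, the \textit{operations on $A$}, which contains the identity and is closed under composition, with $O_A\subseteq O_B$ when $A\subseteq B$. It also specifies the state $\sigma|_R$ of each region $R$, this being $\sigma$ itself when $R$ contains every site. The theory is \textit{dynamically local} if
\begin{itemize}
\item[(L1)] operations on disjoint regions commute;
\item[(L2)] $(g\sigma)|_R=\sigma|_R$ whenever $g\in O_A$ and $A\cap R=\emptyset$.
\end{itemize}
In \textit{unitary quantum mechanics} the sites are qubits, the global states are rays, $\sigma_0=\ket{0\cdots0}$, the operations on $A$ are the unitaries on $A$ up to phase, forming the group $PU(2^{|A|})$, and $\sigma|_R$ is the reduced density matrix. In \textit{open quantum mechanics} the global states are density matrices and the operations are channels. Both theories are dynamically local.

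An \textit{event} $e$ consists of a region $\supp e$ and an operation on it; we say that $e$ occurs \textit{at} each site of $\supp e$. A \textit{history} $H$ is a finite sequence of events, and its \textit{layout} is the sequence of their supports. Write $W(H)$ for the composite of its operations, $\sigma(H)=W(H)\sigma_0$ for the resulting state, and $He$ for $H$ followed by $e$.

A \textit{separable model} of a theory assigns to each site $q$, after each history $H$, a local state $x_q(H)$, in such a way that
\begin{itemize}
\item[(S1)] $x_q(He)=x_q(H)$ if $q\notin\supp e$;
\item[(S2)] if $q\in\supp e$, then $x_q(He)$ is a function only of $e$ and of the states $x_r(H)$ with $r\in\supp e$;
\item[(S3)] for each region $R$, $\sigma(H)|_R$ is a function only of the states $x_r(H)$ with $r\in R$.
\end{itemize}
The complete state of a region is now simply the list of the states of its sites. By (S1) and (S2), exchanging consecutive events with disjoint supports changes nothing, so no ordering of spacelike separated events is privileged.

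Let $X_q$ be the set of values taken by $x_q$, and $X\subseteq\prod_qX_q$ the set of values taken by the whole list $x=(x_1,\dots,x_n)$. Counting parameters makes sense only if one cannot interleave the digits of several real numbers. So call a model of quantum mechanics \textit{continuous} if each $X_q$ is a metric space with a countable base and, for each fixed layout, $x_q(H)$ depends continuously on the operations in $H$. The number of parameters is then the topological dimension.\footnote{I use only the following facts about such spaces \citep{hw}. Dimension has its usual value for manifolds and closed balls; it does not increase on passing to a subspace; the dimension of a countable disjoint union is the supremum of the dimensions of the pieces; and the dimension of a finite product is at most the sum of the dimensions of the factors.}

Finally, call a model \textit{path independent} if $x(H)$ depends only on $W(H)$. The descriptors form a continuous, path independent, separable model. Path independence is also built into Raymond-Robichaud's axioms, which require a theory's transformations to \textit{act} on the underlying states, so that performing $g$ and then $g'$ has the same effect as performing $g'g$. But it is no part of (S1)--(S3).

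None of this offers an escape from Bell's theorem in a single world. Suppose each wing of an experiment has a unique outcome, fixed by the state of its laboratory. By (L1) and (L2), that outcome is a function of the earlier global state and the local operation only. If the earlier state is distributed independently of the settings, the argument of \citet{bell1964} applies, whether or not the theory is separable.\footnote{\citet{bt} ask in a footnote whether uniqueness of outcomes must fail in every non-separable, dynamically local theory which violates local causality. For deterministic theories with outcomes fixed as described, the answer is thus yes. I claim no novelty for this; compare \citet{henson}.} Outcomes in what follows are to be understood in Everett's way.

\section{Unpacking the causal past}\label{past}

Fix a dynamically local theory and a history $H$. Write $e\le f$ if there is a \textit{chain} from $e$ to $f$: a subsequence of $H$, beginning with $e$ and ending with $f$, in which consecutive members share a site. This is a partial order, and any two events at the same site are comparable. A \textit{past} is a set $I$ of events which contains everything below any of its members. The events of $I$ at site $r$ form an initial segment of all the events at $r$. Let the \textit{counter} $c_I(r)$ be their number.\footnote{These are the vector clocks of distributed computing \citep{mattern}.}

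For any set $Y$ of events, let $\supp Y$ be the union of their supports, and let $W(Y)$ be the composite of their operations in the order of $H$. It is an operation on $\supp Y$. Any other order compatible with $\le$ gives the same composite. For two such orders differ by exchanges of adjacent incomparable events, and these commute by (L1). For a past $I$, put $\sigma(I)=W(I)\sigma_0$.

The \textit{shadow} of an event $e$ in a past $I$ is the set of sites it has reached:
\begin{equation}
S_I(e)=\supp\{f\in I: e\le f\}.
\end{equation}
The \textit{zones} of $I$ are the classes of events having the same shadow. The support of a zone is contained in its shadow. If $e\le f$ in $I$ then $S_I(f)\subseteq S_I(e)$, so either the two events lie in the same zone or $e$ has the strictly larger shadow. This has two consequences.
\begin{itemize}
\item[(Z1)] Distinct zones whose shadows have the same size have disjoint supports.
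\item[(Z2)] If $Y$ is a union of zones $Z$, then $W(Y)$ is obtained by performing the $W(Z)$ in decreasing order of shadow size, ties being broken in any way.
\end{itemize}

Call a zone \textit{narrow} if its shadow contains at most $n/2$ sites. The \textit{record} $\rec(I)$ of a past consists of
\begin{enumerate}
\item the $n$ counters $c_I(r)$;
\item the shadow and the support of each zone;
\item the single global state $\sigma(I)$;
\item the composite $W(Z)$ of each narrow zone $Z$.
\end{enumerate}
The individual operations within a zone are forgotten, and so are the composites of all zones that are not narrow. We have to show that they will never be missed. The reason is that as a past grows, zones merge but never split, and shadows never shrink.

\begin{lemma}\label{growth}
Let $I\subseteq K$ be pasts and $Y=K\setminus I$. For every $e\in I$,
\begin{equation}\label{shadow}
S_K(e)=S_I(e)\cup\bigcup\{S_K(f): f\in Y,\ \supp f\cap S_I(e)\ne\emptyset\}.
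\end{equation}
\end{lemma}

\begin{proof}
Clearly $S_I(e)\subseteq S_K(e)$. Suppose that $f\in Y$ occurs at a site $r\in S_I(e)$. There is an event $e'\in I$ at $r$ with $e\le e'$. The events $e'$ and $f$ are comparable, and $f\le e'$ would put $f$ in $I$. So $e\le e'\le f$, and $S_K(f)\subseteq S_K(e)$.

Conversely, let $r\in S_K(e)$, and take a chain from $e$ to an event of $K$ at $r$. The chain lies in $K$. If it lies in $I$, then $r\in S_I(e)$. Otherwise let $f$ be its first member outside $I$. Then $f\in Y$ shares a site with its predecessor, that site belongs to $S_I(e)$, and $r\in S_K(f)$.
\end{proof}

In this situation, divide $Y$ into \textit{blocks} by grouping together events with the same shadow in $K$.

\begin{lemma}\label{extend}
The record $\rec(K)$ is determined by $\rec(I)$, the counters of $K$, and the shadow, support and composite of each block.
\end{lemma}

\begin{proof}
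By (\ref{shadow}), all the events in a zone of $I$ have the same shadow in $K$. It is found by adjoining to their old shadow the shadow of every block whose support meets the old shadow. Each zone of $K$ is therefore a union of zones of $I$ and at most one block, and the data tell us which. This gives item 2 of the record.

If a zone of $K$ is narrow, then so are the zones of $I$ inside it, and their composites are in $\rec(I)$. Perform these in the order given by (Z2), followed by the block if there is one. This order is compatible with $\le$, since no event of $Y$ lies below an event of $I$. This gives item 4.

For the same reason, $\sigma(K)=W(Y)\sigma(I)$. Here $W(Y)$ is obtained by performing the blocks in decreasing order of shadow size, just as in (Z2). This gives item 3.
\end{proof}

The \textit{causal past} $H_R$ of a region $R$ is the smallest past containing every event of $H$ at a site of $R$. Note that $H_{R\cup R'}=H_R\cup H_{R'}$. We come now to the central step, which says that two regions can pool what they know.

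\begin{lemma}\label{meet}
The record $\rec(H_{R\cup R'})$ is determined by $\rec(H_R)$ and $\rec(H_{R'})$.
\end{lemma}

\begin{proof}
Put $I=H_R$, $J=H_{R'}$ and $K=I\cup J$. Then $c_K=\max(c_I,c_J)$. The counters also determine the sets
\begin{align*}
P&=\{r:c_I(r)>c_J(r)\}=\supp(I\setminus J),\\
Q&=\{r:c_J(r)>c_I(r)\}=\supp(J\setminus I).
\end{align*}
These are disjoint, so one of them has at most $n/2$ members. Exchanging the two regions if necessary, suppose it is $Q$. Let $Y=K\setminus I=J\setminus I$. I claim that for $e\in J$,
\begin{equation}\label{news}
e\in Y\quad\Longleftrightarrow\quad S_J(e)\subseteq Q .
\end{equation}

If $e\in Y$, then no event above $e$ lies in $I$. Every event of $K$ above $e$ is therefore in $Y$, and $S_K(e)=S_J(e)\subseteq Q$.

If instead $e\in I\cap J$, take a chain from $e$ to an event at some site $q\in R$. It lies in $I$. If it also lies in $J$, then $q\in S_J(e)$; but $q\notin Q$, because $I$ contains every event at $q$. If it does not lie in $J$, its first member outside $J$ shares a site $r$ with its predecessor, and then $r\in S_J(e)\cap P$. In either case $S_J(e)\not\subseteq Q$. This proves (\ref{news}).

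Since $S_K=S_J$ on $Y$, the blocks of $Y$ are exactly those zones of $J$ whose shadows lie in $Q$. All of them are narrow, so their shadows, supports and composites appear in $\rec(J)$. Lemma~\ref{extend} now applies.
\end{proof}

The rules in these proofs consult only the data stated, and are the same whatever history the data came from.

\section{Separability in the Everett picture}\label{everett}

\subsection{What suffices}

\begin{theorem}\label{upper}
For every dynamically local theory, $x_q(H)=\rec(H_{\{q\}})$ defines a separable model. For unitary quantum mechanics on $n$ qubits this model is continuous, and $\dim X_q<5\cdot2^n$ for every $q$.
\end{theorem}

\begin{proof}
An event which does not occur at $q$ adds nothing to the causal past of $q$, so (S1) holds.

By repeated use of Lemma~\ref{meet}, the local states in any region $R$ determine $\rec(H_R)$, and hence $\sigma(H_R)$. Now $\sigma(H)=W(H\setminus H_R)\,\sigma(H_R)$, and no event of $H\setminus H_R$ occurs at a site of $R$. So $\sigma(H)|_R=\sigma(H_R)|_R$ by (L2), and (S3) holds.

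If a new event $e$ has support $A$, the causal past of each $q\in A$ becomes $H_A\cup\{e\}$. The old local states in $A$ determine $\rec(H_A)$. Raise the counters in $A$ by one, and apply Lemma~\ref{extend} with the single block $\{e\}$, whose shadow and support are both $A$. This proves (S2).

Now take unitary quantum mechanics. The layout fixes items 1 and 2 of each record, and items 3 and 4 are obtained by multiplying gates. So the model is continuous when $X_q$ is regarded as a subspace of a countable disjoint union, indexed by items 1 and 2, of manifolds
\[
\mathbb{CP}^{2^n-1}\times\prod_{Z\text{ narrow}}PU\bigl(2^{|\supp Z|}\bigr).
\]
Consider the zones with shadows of size $s$. Their supports have sizes $m_j\le s$, and $\sum_jm_j\le n$ by (Z1). Since $(4^m-1)/m$ increases with $m$, they contribute $\sum_j(4^{m_j}-1)\le n(4^s-1)/s$ dimensions. Furthermore, for every $k\ge1$,
\begin{equation}\label{sum}
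\sum_{s=1}^{k}\frac{4^s-1}{s}\le\frac32\cdot\frac{4^k}{k}.
\end{equation}
For $k=1,2,3$ this reads $3\le6$, $10.5\le12$ and $31.5\le32$. The step from $k$ to $k+1$ needs only $3/(2k)\le2/(k+1)$, which holds for $k\ge3$.

Take $k=\lfloor n/2\rfloor$. The narrow zones then contribute at most $\frac32(n/k)4^k$ dimensions. This equals $3\cdot2^n$ for even $n$, and is at most $\frac94\cdot2^n$ for odd $n$. The wavefunction adds $2\cdot2^n-2$.
\end{proof}

The bound is below the Deutsch--Hayden figure for every $n\ge3$. It places no restriction on the number of gates, their sizes, or which qubits may interact. Nor was any operation ever inverted.\footnote{For open quantum mechanics the same count gives $\dim X_q<4\cdot4^n$, again a constant multiple of the size of the global state. A channel on $m$ qubits has fewer than $16^m$ parameters, and $\sum_{s\le k}16^s/s\le\frac87\,16^k/k$ because each term is at most an eighth of the next. So the narrow zones contribute at most $\frac{16}{7}4^n$, and the density matrix $4^n-1$.}

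\subsection{EPR and Bell correlations}

It may help to see the model at work in the experiment which Brown and Timpson analyse. Take five sites: particles $1$ and $2$, apparatuses $a$ and $b$, and a comparing device $c$. A zone is narrow if its shadow has at most two sites. A gate on $\{1,2\}$ prepares the singlet; call the resulting global state $\psi$. Measurements $U_a$ on $\{1,a\}$ and $U_b$ on $\{2,b\}$ follow, along directions at an angle $\theta$.

The causal past of $a$ now has two zones. The preparation has shadow $\{1,2,a\}$, so its gate is not kept. The measurement has shadow $\{1,a\}$, and is kept. Apart from counters and labels, then,
\begin{equation}
x_a=(U_a\psi;\ U_a),\qquad x_b=(U_b\psi;\ U_b).
\end{equation}
Each local state contains both outcomes of its own measurement, and neither depends on the distant setting.

When $a$ and $b$ meet at $c$, their counters give $Q=\{2,b\}$, and the rule of Lemma~\ref{meet} applies the operation carried by $b$ to the wavefunction carried by $a$. The result is $U_bU_a\psi$. The comparison gate then writes into $c$ whether the outcomes agree, and agreement has weight $\sin^2(\theta/2)$. For $\theta=0$ we have the EPR anticorrelation, and for suitable other angles a violation of Bell's inequality. As in Brown and Timpson's account, the comparison takes place in the common future of the measurements. But at every stage the state of the whole has been just the list of the states of the parts.

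\subsection{What is necessary}

Could some other model do much better? The lower bounds that follow hold even for models which are only required to handle one- and two-qubit gates. To obtain them in that form we need a small technical fact.

\begin{lemma}\label{section}
Let $A$ be a set of qubits. Every point of $PU(2^{|A|})$ has a neighbourhood on which $U$ can be written as a product of one- and two-qubit gates within $A$, with a fixed layout and with the gates depending continuously on $U$.
\end{lemma}

\begin{proof}
Every unitary on $A$ is a finite product of such gates \citep{barenco}. There are countably many layouts, so for some layout the smooth map from the gates to their product has an image of positive measure. By Sard's theorem this map is a submersion at some point, and so has a continuous right inverse near some $U_0$. To treat a neighbourhood of any other $U_1$, append a fixed circuit for $U_1U_0^{-1}$.
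\end{proof}

\begin{theorem}\label{lower}
In every continuous separable model of unitary quantum mechanics on $n$ qubits, $\dim X_q\ge\frac34\,2^n$ for every $q$. For odd $n$, $\dim X_q\ge2^n$.
\end{theorem}

The idea is that of dense coding \citep{bw}. By acting on $q$ and on one half of an entangled system, one can vary a great many parameters of the joint state of $q$ and the other half. The local state of $q$ must carry all of them.

\begin{proof}
Let $k=\lfloor(n-1)/2\rfloor$ and $d=2^k$. Divide the qubits other than $q$ into registers $A$ and $B$ of $k$ qubits each, with one qubit $p$ left over if $n$ is even. By a fixed circuit prepare $d^{-1/2}\sum_i\ket{i}_A\ket{i}_B$, leaving $q$ and $p$ in $\ket0$.

Let $M$ be any complex $d\times d$ matrix. For even $n$, let $L$ be any positive definite $d\times d$ matrix; for odd $n$, set $L=0$ and omit $p$. Put $N=(1+M^\dagger M+L^2)^{-1/2}$. The map
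\begin{equation}
\ket{00}_{qp}\otimes v\ \longmapsto\ \ket{00}_{qp}\otimes Nv+\ket{10}_{qp}\otimes MNv+\ket{11}_{qp}\otimes LNv,
\end{equation}
where $v$ is a vector of $A$, is an isometry. Let $(M,L)$ range over a sufficiently small closed ball. Its real dimension is $3d^2=\frac34\,2^n$ for even $n$, and $2d^2=2^n$ for odd $n$. On this ball the isometry extends continuously to a unitary on the complement of $B$, by the Gram--Schmidt process. Perform that unitary by a circuit of the kind given by Lemma~\ref{section}.

The resulting density matrix $\rho$ of $\{q\}\cup B$ has, with respect to $q$, the blocks
\[
\bra0\rho\ket0=\tfrac1d\,(N^2)^{\mathsf T},\qquad \bra1\rho\ket0=\tfrac1d\,(NMN)^{\mathsf T}.
\]
These determine $N$, then $M$, and then $L=(N^{-2}-1-M^\dagger M)^{1/2}$. By (S1) the local states in $B$ do not depend on $(M,L)$. By (S3), therefore, $x_q$ determines $(M,L)$. So $x_q$ is a continuous injection of a compact ball into $X_q$, and hence a homeomorphism onto its image.
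\end{proof}

This completes the proof of (\ref{main}).

\section{The role of path independence}\label{path}

The model of Theorem~\ref{upper} has fewer than $5n\,2^n$ parameters in all, against $4^n-1$ for the descriptors. It is not path independent: when two qubits meet they pool their records, even if the gate between them is the identity. One might hope to remove this feature and keep the saving. That cannot be done.

\subsection{Case 1: Reversible dynamics}

\begin{theorem}\label{rigid}
In every continuous, path independent, separable model of unitary quantum mechanics on $n\ge6$ qubits,
\begin{equation}\label{rigidbound}
\dim X\ \ge\ \bigl(1-5\cdot2^{-n/2}\bigr)\,4^n .
\end{equation}
In particular, some $X_q$ has at least $1/n$ of this dimension.
\end{theorem}

We shall see that the state space of such a model is that of the descriptors divided by a gauge group. Separability excludes certain reflections from the group, and a compact group without those reflections has to be small.

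\begin{proof}
Put $D=2^n$.

\textit{Step 1: the gauge group.} By path independence we may write $x(U)$ for the state after any circuit with product $U\in U(D)$. It is unaffected by the phase of $U$, and it is continuous in $U$ by Lemma~\ref{section}. By (S1) and (S2), $x(U)=x(U')$ implies $x(VU)=x(VU')$ for every $V$. Hence, if we define
\[
\Gamma=\{\gamma\in U(D):x(\gamma)=x(1)\},
\]
then $x(U)=x(U')$ exactly when $U^{-1}U'\in\Gamma$. It follows that $\Gamma$ is a closed subgroup. The induced map $U(D)/\Gamma\to X$ is a continuous bijection from a compact space to a metric space, and so a homeomorphism. Thus
\begin{equation}\label{quotient}
\dim X=D^2-\dim\Gamma .
\end{equation}
By (S3), $\psi_0=\ket{0\cdots0}$ is an eigenvector of every $\gamma\in\Gamma$.

\textit{Step 2: forbidden reflections.} Divide the qubits into registers $A$ and $B$ of dimensions $d_1=2^{\lfloor n/2\rfloor}$ and $d_2=2^{\lceil n/2\rceil}$. Let $T_1$ and $T_2$ be unitaries on $A$ and $B$, each with spectrum exactly $\{+1,-1\}$. I claim that no $\gamma\in\Gamma$ is unitarily conjugate to $T_1\otimes T_2$.

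Suppose that $U\gamma U^{-1}=T_1\otimes T_2$. Then $U\psi_0$ lies in an eigenspace of $T_1\otimes T_2$. Each of the two eigenspaces contains eigenvectors of $T_1\otimes1$ of both signs. So, after multiplying $U$ on the left by a unitary which preserves those two eigenspaces, we may assume that $U\psi_0$ is \textit{not} an eigenvector of $T_1\otimes1$.

Now compare $x((T_1\otimes1)U)$ with $x(U)$. They agree at the sites of $B$, by (S1). At a site $q\in A$, (S1) and Step 1 give
\[
x_q\bigl((T_1\otimes1)U\bigr)=x_q\bigl((T_1\otimes T_2)U\bigr)=x_q(U\gamma)=x_q(U).
\]
So they agree at every site. By (S3), $(T_1\otimes1)U\psi_0$ and $U\psi_0$ then define the same ray, which is a contradiction.

\textit{Step 3: no large simple subgroup.} Let $m=d_1+d_2$. I claim that the Lie algebra of $\Gamma$ contains no copy of $\mathfrak{su}(m)$. If it did, there would be a non-trivial homomorphism $\phi:SU(m)\to\Gamma$, since $SU(m)$ is simply connected. This is a representation of dimension $D=d_1d_2\le m^2/4<m(m-1)/2$. The only irreducible representations of $SU(m)$ of dimension less than $m(m-1)/2$ are the trivial one, the defining one and its dual.\footnote{Write the highest weight as $(\lambda_1,\dots,\lambda_m)$. Its distinct permutations are distinct weights, and there are at least $m(m-1)/2$ of them unless at least $m-1$ of the entries are equal. In that case the representation is the $j$th symmetric power of the defining representation or of its dual, and for $j\ge2$ this has dimension at least $m(m+1)/2$.} So $\phi$ is a sum of trivial representations and of some number $\mu\ge1$ of defining or dual ones, with
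\[
\mu\le\frac{d_1d_2}{d_1+d_2}<d_1\le d_2 .
\]
Let $t$ be a diagonal $m\times m$ matrix with $m-2\mu$ entries equal to $-1$ and the rest equal to $+1$. Since $m$ is even, $t\in SU(m)$. The element $\phi(t)\in\Gamma$ has eigenvalues $\pm1$, and $-1$ has multiplicity
\[
\mu(m-2\mu)=\mu(d_2-\mu)+(d_1-\mu)\mu .
\]
This is also the multiplicity of $-1$ in $T_1\otimes T_2$ when $T_1$ and $T_2$ each have $-1$ with multiplicity $\mu$. The two operators are therefore conjugate, contrary to Step 2.

\textit{Step 4: counting.} The Lie algebra of the compact group $\Gamma$ is the sum of its centre and of simple ideals. The dimension of the centre and the ranks of the ideals add up to at most $D$, the rank of $U(D)$. A classical ideal of rank $\ell$, that is, $\mathfrak{su}(\ell+1)$, $\mathfrak{so}(2\ell+1)$, $\mathfrak{sp}(\ell)$ or $\mathfrak{so}(2\ell)$, contains $\mathfrak{su}(\ell)$ and has dimension at most $\ell(2\ell+1)$. By Step 3, $\ell\le m-1$, so its dimension is at most $(2m-1)\ell$. An exceptional ideal of rank $\ell$ has dimension at most $31\ell$, and $31\le2m-1$ because $n\ge6$. Since $m\le3\sqrt{D/2}$, we obtain
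\[
\dim\Gamma\le(2m-1)D<5D^{3/2}.
\]
With (\ref{quotient}) this gives (\ref{rigidbound}). The final assertion follows from $\dim X\le\sum_q\dim X_q$.
\end{proof}

This settles the question left open by the objection of \citet{wt}. Any model obtained by identifying descriptors with one another inherits their path independence. If it remains continuous and separable, the identifications can have removed at most a fraction $5\cdot2^{-n/2}$ of the parameters of the whole network.\footnote{The bound on the total is asymptotically sharp, since the descriptors attain $4^n-1$. For a single qubit a gap of order $n$ remains between Theorem~\ref{rigid} and the figure $\frac34\,4^n$, and I have not been able to close it.}

\subsection{Case 2: Irreversible dynamics}

Here no continuity assumption is needed.

\begin{theorem}\label{irrev}
Open quantum mechanics on $n\ge2$ qubits has no path independent separable model.
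\end{theorem}

\begin{proof}
Suppose it had one, and write $x(\mathcal E)$ for the state after a history with composite $\mathcal E$. Let $\mathcal E_\pm$ be the channels which discard qubits $1$ and $2$ and prepare them afresh in $(\ket{00}\pm\ket{11})/\sqrt2$. Let $\mathcal D_i$ reset qubit $i$ to $\ket0$. The two prepared states have the same marginals, so $\mathcal D_i\mathcal E_+=\mathcal D_i\mathcal E_-$ for $i=1,2$. By (S1),
\[
x_1(\mathcal E_+)=x_1(\mathcal D_2\mathcal E_+)=x_1(\mathcal D_2\mathcal E_-)=x_1(\mathcal E_-).
\]
The same holds for $x_2$, and the other sites are untouched. So $x(\mathcal E_+)=x(\mathcal E_-)$, although the global states differ. This contradicts (S3).
\end{proof}

Entanglement is inessential here. The same proof applies to classical stochastic maps, with $\mathcal E_\pm$ preparing two fair bits which are respectively equal and opposite.

Raymond-Robichaud's question therefore has a negative answer, if a theory's own transformations are to act on the underlying states: invertibility cannot simply be deleted from his theorem. If only (S1)--(S3) are wanted, the answer is positive. That much could be had by storing the entire causal past, and Theorem~\ref{upper} shows how little of it need be kept.

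\subsection{B\'edard's challenge}

\citet{bedard2025} has pressed a difficulty for anyone who hopes to make the Schr\"odinger picture separable by adding to it. Of the proposals he examines, one is equivalent to the descriptors, and another keeps every detail of a past which the descriptors compress. It can then seem that the Heisenberg picture is the only economical home for locality. The records of Section~\ref{past} are a further possibility. They are made of an ordinary wavefunction and ordinary evolution operators, and they compress the past further than any path independent description can.

Three doubts might remain. The first is that the saving is an artefact of the counting, with the missing information hidden in the counters. But the counters depend only on the layout, so they say nothing about which gates were performed. After $T$ events they occupy about $n\log_2T$ bits at each site.\footnote{They are used only to decide which of two parties has the later news of a given site. \citet{ms} show how synchronising processes can decide just this with finitely many states each. Nothing above depends on that refinement.} Every continuous entry in a record is a product of gates, or such a product applied to $\ket{0\cdots0}$, with each gate occurring at most once.

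The second is that a state which includes a wavefunction of the whole network hardly deserves to be called local. But that wavefunction depends only on events in the causal past of the site which holds it, and it assigns the initial state $\ket0$ to every qubit those events have not touched. A descriptor is likewise an operator on the Hilbert space of the whole network. And by Theorem~\ref{lower}, something of about this size must be present at every qubit in any continuous separable model. If that is objectionable, the objection is to separability itself.

The third is that path dependence is unattractive, since it distinguishes situations which no later experiment on the network can tell apart. I agree that this is a cost. The descriptors draw unobservable distinctions too, and what Theorem~\ref{rigid} shows is that the two kinds of economy compete. One may have a state which depends only on the net transformation, or a state with roughly as many parameters as the wavefunction, but in a separable theory one cannot have both.

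\section{Conclusions}

Brown and Timpson rest the locality of the Everett picture on the multiplicity of outcomes and on non-separability. For finite networks we can now say what it costs to do without the second. Each of $n$ qubits must carry of the order of $2^n$ parameters, and that many are enough. The familiar figure of $4^n$ belongs to a different requirement, that the state depend only on the net transformation. Under that requirement the description of Deutsch and Hayden is asymptotically the smallest possible, and quantum channels have no separable description at all.

An Everettian may still prefer the bare non-separable wavefunction, which is path independent and draws no unobservable distinctions. But the advantage it has in number of parameters, over the whole network, is a factor of order at most $n$, where the descriptors had suggested a factor of order $2^n$.

\end{document}
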